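\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\sfs}{\mathsf s}
\newcommand{\sfr}{\mathsf r}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sfT}{\mathsf T}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Rc}{{\rm (R)}}
\newcommand{\Tc}{{\rm (T)}}
\newcommand{\Proof}{\noindent\underline{\em Proof:}\quad}
\newcommand{\QED}{\ $\blacksquare$\medskip}
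\newcommand{\head}[1]{\subsubsection*{\underline{#1}}}

\begin{document}

\begin{center}
{\Large Exact dualities between higher rank five-vertex models\\[2mm]
and Goldfish systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Gorsky, Vasilyev and Zotov showed that the Bethe eigenvalues of the rational
higher rank five-vertex model and of the inhomogeneous multispecies TASEP lie on
level sets of the classical Goldfish models. Assuming completeness of the Bethe
ansatz, they also obtained Goldfish wave functions from the qKZ equations. We
replace both implications by equivalences, with no completeness assumption. For
all occupation numbers, all inhomogeneities and all nonzero twists, a sector of
the chain is the regular representation of an explicit complete intersection
inside a Goldfish level set. Every point of the rational phase space is an
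eigenvalue of exactly one sector and twist, and we compute its intersection
multiplicity. In the trigonometric case we determine exactly which points are
eigenvalues. It follows that the nested Bethe equations in polynomial form are
complete and that all eigenspaces of the transfer matrix are one-dimensional,
even for the homogeneous periodic TASEP. We also find the difference equations
that describe the image of the Matsuo-Cherednik projection, and determine when
this projection is invertible.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The quantum-classical (QC) duality relates two problems. The first is to
diagonalize the non-local Hamiltonians of an inhomogeneous twisted spin chain. The
second is to find the velocities of classical particles with prescribed positions
and prescribed integrals of motion, that is, to intersect two Lagrangian
submanifolds \cite{GZZ}. The quantum-quantum (QQ) version of the duality is the
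Matsuo-Cherednik projection \cite{Ma,Ch} from solutions of the qKZ equations to
many-body wave functions. The QC duality is usually proved in one direction only:
eigenvalues give intersection points, but other intersection points may exist
\cite{Za}.

Gorsky, Vasilyev and Zotov \cite{GVZ} discovered these dualities at infinite
coupling. There the chain is the rational higher rank five-vertex model or the
multispecies TASEP, and the particles form the rational or the trigonometric
Goldfish model. Theorems 1 and 2 of \cite{GVZ} evaluate the Goldfish Hamiltonians
on those eigenvalues which come from solutions of the Bethe equations. The QQ
statement in Section 8 of \cite{GVZ} also goes in one direction, and it is
conditional on completeness of the Bethe ansatz.

Consider a chain with $N$ sites, $m_a$ particles of colour $a$ and arbitrary
nonzero twists $V_a$. We prove the following.
\begin{itemize}
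\item The formulas of \cite{GVZ} are operator identities. We extend them to a
complete set of relations for the transfer matrix, valid for all inhomogeneities,
coinciding or not. This gives the spectrum, the multiplicities and the Jordan
structure (Theorem \ref{th1}).
\item A rational Goldfish level set is the disjoint union of the spectra of
$\prod_a m_a$ chains, each taken $\prod_a(m_a-1)!$ times. A trigonometric level
set is a TASEP spectrum if and only if no Hamiltonian vanishes on it, and in
general this requires $N$ colours (Theorem \ref{th2}).
\item The nested Bethe equations in polynomial form are complete for all values
of the parameters (Theorem \ref{th3}). For the homogeneous periodic TASEP this is
a form of the totally asymmetric case of \cite[Conjecture 5.2(1)]{AKSS}.
\item The projection of \cite{GVZ} is a bijection onto the solutions of an
explicit scalar system. This holds always in the rational case, and for
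$V_a\neq V_{a+1}$ in the trigonometric case, where we also say what is lost
otherwise. A transposed projection is bijective for all twists (Theorem
\ref{th4}). A chain with infinitely many colours gives both dualities on every
level set (Theorem \ref{th5}).
\end{itemize}

The closest earlier results belong to quantum Schubert calculus. Tarasov and
Varchenko \cite{TV} realized the rational qKZ equations in the equivariant quantum
cohomology of partial flag varieties and constructed bases of solutions. The
three-term recursion in our rational case is the presentation of that ring from
\cite{AS}. The partition of the rational phase space into sectors is, as a
partition of sets, a form of Peterson's stratification, see \cite{Ri}. The
trigonometric chain with two colours was identified with the quantum K-theory of
Grassmannians in \cite{GK,GKM}. For any number of colours, quantum K-rings were
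matched with the Bethe equations in \cite{HK} and with Toda relations in
\cite{AHMOX}, over power series in the ratios of twists.

Our tools have counterparts in this geometry as well. The affine symmetry of
Section \ref{s3} corresponds to the Seidel product formula \cite{CP,GKM,IKN}, the
chain with infinitely many colours to the (K-)homology of the affine Grassmannian
\cite{LS,Ka1}, and the merging of colours to Kato's pushforward \cite{Ka2}. So the
existence of a cyclic vector in Theorem \ref{th1} is what the geometry predicts,
and we claim no priority for that picture. The proofs below do not use it. To our
knowledge, the new points are the description of the spectrum by Goldfish
equations at all numerical values of the parameters, the converse duality with its
multiplicities, and the exact QQ duality. Results of the same kind at finite
coupling are \cite{MTV} for Bethe algebras and \cite{Ch,St} for the
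Matsuo-Cherednik map.

Sections \ref{s2} and \ref{s3} introduce the classical and the quantum models.
The QC duality is proved in Section \ref{s4}, and the QQ duality in Section
\ref{s5}.

\section{Classical Goldfish models}\label{s2}

Let $N\geq2$. We treat the rational case (R) and the trigonometric case (T)
together, using the notation
\[
\begin{array}{lllll}
\Rc\quad & z_i=q_i\in\mC, & [x,y]=x-y, & \epsilon=0, & \cO=\mC[z_1,\dots,z_N];\\[1mm]
\Tc\quad & z_i=e^{q_i}\in\mC^*, & [x,y]=1-x/y, & \epsilon=1, &
\cO=\mC[z_1^{\pm1},\dots,z_N^{\pm1}].
\end{array}
\]
For $I\subset\{1,\dots,N\}$ put $z_I=(z_i)_{i\in I}$ and $z^I=\prod_{i\in I}z_i$.

\paragraph{Hamiltonians.} For a symmetric polynomial $f$ in $k$ variables (a
Laurent polynomial in case (T)) define
\begin{equation}\label{G}
G_k[f]=\sum_{|I|=k}f(z_I)\prod_{i\in I,\,j\notin I}\frac1{[z_i,z_j]}\,
\prod_{i\in I}e^{p_i}.
\end{equation}
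The Goldfish Hamiltonians are $H_k=G_k[1]$, and $H_0=1$. We also need
\[
\Rc\quad H_{k,r}=G_k[h_r],\qquad\qquad
\Tc\quad H_k^{\pm}=G_k[(x_1\cdots x_k)^{\pm1}],
\]
where $h_r$ is the complete symmetric polynomial of degree $r$. Quantum versions
of $H_k^\pm$ appear in \cite{DK}.

Encode the momenta by the polynomial $\tau(u)=\tau_0+\dots+\tau_{N-1}u^{N-1}$ with
$\tau(z_i)=e^{p_i}$, and write $\mC[\tau]=\mC[\tau_0,\dots,\tau_{N-1}]$. Then
$G_k[f]$ is a form of degree $k$ in the $\tau_j$. It is symmetric in $z$ with at
most simple poles at $z_i=z_j$, so it has no such poles. Thus it is defined for
coinciding $z_i$ too. Since $H_N=\prod_i\tau(z_i)$, points of the phase space
satisfy $H_N\neq0$.

\paragraph{Moments.} The velocities for the flow of $H_1$ are
$\dot q_i=\tau(z_i)/\prod_{j\neq i}[z_i,z_j]$. Put
\[
\ell(g)=G_1[g]=\sum_i\dot q_i\,g(z_i),\qquad c_j=\ell(u^j),\qquad
Q_0(u)=\prod_i(u-z_i).
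\]
By Lagrange interpolation, $\ell(g)$ is the coefficient of $u^{N-1}$ in case (R),
and of $u^0$ in case (T), in the remainder of $g\tau$ modulo $Q_0$. The summand in
(\ref{G}) equals $f(z_I)\prod_{i\in I}\dot q_i\prod_{i\neq j\in I}[z_i,z_j]$.
Hence the Cauchy-Binet formula gives (compare \cite{Ru,Fe})
\begin{equation}\label{det}
\begin{array}{ll}
\Rc\quad & H_k=(-1)^{k(k-1)/2}\det(c_{a+b}),\\[1mm]
\Tc\quad & H_k=\det(c_{a-b}),\qquad H_k^\pm=\det(c_{a-b\pm1}),
\end{array}
\end{equation}
where $0\leq a,b<k$. The function $H_{k,r}$ is obtained from $H_k$ by replacing
$a=k-1$ with $a=k-1+r$ in the last row. In case (T) the Desnanot-Jacobi identity
reads
\begin{equation}\label{DJ}
H_k^+H_k^-=H_k^2-H_{k-1}H_{k+1},\qquad 1\leq k<N.
\end{equation}

\paragraph{Orthogonal polynomials.} Here $\tau$ may have coefficients in any
commutative $\mC$-algebra. If $H_k$ is invertible, there is a unique monic
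polynomial $\Pi_k$ of degree $k$ such that, for $0\leq j<k$, we have
$\ell(u^j\Pi_k)=0$ in case (R) and $\ell(u^{-j}\Pi_k)=0$ in case (T). Row and
column operations in (\ref{det}) give
\begin{equation}\label{op}
\begin{array}{ll}
\Rc\quad & H_{k+1,r}=(-1)^kH_k\,\ell(u^{k+r}\Pi_k),\\[1mm]
\Tc\quad & H_{k+1}=H_k\,\ell(u^{-k}\Pi_k),\qquad H_k^+=(-1)^kH_k\,\Pi_k(0).
\end{array}
\end{equation}
Suppose that in case (R) we have $\ell(u^j\Pi_k)=(-1)^k\gamma\,\delta_{j,k+s-1}$
for $0\leq j<k+s$. Then
\begin{equation}\label{gap}
H_{k+1}=\dots=H_{k+s-1}=0,\qquad H_{k+s}=\gamma^sH_k.
\end{equation}
Indeed, replace the columns of $u^k,u^{k+1},\dots$ by those of
$\Pi_k,u\Pi_k,\dots$ The matrix becomes block triangular. Its second diagonal
block has a zero row if its size is less than $s$. If its size is $s$, it is
anti-triangular with $(-1)^k\gamma$ on the antidiagonal.

\paragraph{Level sets.} For fixed $z$ and $\la\in\mC^N$, let $\cL_\la$ be the set
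of solutions $\tau$ of $H_k=\la_k$, $k=1,\dots,N$. This is the Lagrangian
intersection in the QC duality. The multiplicity of a solution of a polynomial
system always means the dimension of its local algebra.

\begin{lemma}\label{bez}
For every $z$, the only common zero of $H_1,\dots,H_N$ is $\tau=0$. Consequently
$\dim\mC[\tau]/(H_1-\la_1,\dots,H_N-\la_N)=N!$ for all $\la$.
\end{lemma}
\Proof If $\tau\neq0$, then $\ell\neq0$. The largest ideal on which $\ell$
vanishes is generated by a divisor $Q$ of $Q_0$ of some degree $k\geq1$. The form
$\ell(gg')$ on $\mC[u]/(Q)$ is nondegenerate, so $H_k\neq0$ by (\ref{det}). The
second claim is B\'ezout's theorem.\QED

\section{Higher rank five-vertex models}\label{s3}

\paragraph{R-matrix.} Label the basis of $(\mC^n)^{\otimes N}$ by words
$\ket w=\ket{w_1\dots w_N}$ in the letters (colours) $1,\dots,n$. On two sites put
\[
X\ket{ab}=\begin{cases}\ket{ba}-\epsilon\ket{ab},&a>b,\\ 0,&a\leq b,\end{cases}
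\qquad \check R(x,y)=1+[x,y]X,\qquad R=P\check R,
\]
where $P$ is the permutation. These are the unitary $R$-matrices of
\cite[Section 8]{GVZ}. We write $X_i$ and $\check R_i$ for the action on the sites
$i,i+1$. Let $V={\rm diag}(V_1,\dots,V_n)$ with all $V_a\neq0$. The transfer
matrices
\[
\hat\tau(u)={\rm tr}_0\big(V^{(0)}R_{0N}(u,z_N)\cdots R_{01}(u,z_1)\big)
\]
commute for different $u$. In case (T) with all $z_i=V_a=1$ this is the transfer
matrix of the homogeneous periodic multispecies TASEP. Define
$\rho\ket{w_1\dots w_N}=V_{w_N}\ket{w_Nw_1\dots w_{N-1}}$ and
\begin{equation}\label{K}
K_i(x,y)=\check R_{i-1}(x,z_{i-1})\cdots\check R_1(x,z_1)\,\rho\,
\check R_{N-1}(y,z_N)\cdots\check R_i(y,z_{i+1}).
\end{equation}
Since $R(x,x)=P$, we have $\hat\tau(z_i)=K_i:=K_i(z_i,z_i)$. The non-local
Hamiltonians of \cite{GVZ} are $K_i/\prod_{j\neq i}[z_i,z_j]$. To identify their
eigenvalues with the velocities $\dot q_i$ is therefore to identify the eigenvalue
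of $\hat\tau(u)$ with the polynomial $\tau(u)$.

\paragraph{Sectors.} The sector $\cV_m$ is spanned by the words in which the
letter $a$ occurs $m_a$ times. Absent colours do not affect the $K_i$, so we
assume that all $m_a\geq1$. Put
\[
d_m=\dim\cV_m=\frac{N!}{m_1!\cdots m_n!},\qquad M_a=m_{a+1}+\dots+m_n,\qquad
\cM=\{M_0,\dots,M_n\}.
\]
Thus $M_0=N$ and $M_n=0$. Let $\ket0\in\cV_m$ be the weakly increasing word, and
let $\La_k$ be the product of the twists of its last $k$ letters.

On $\cV_m$ we have $\deg\hat\tau<N$. Indeed, the coefficient of $u^N$ is
proportional to the trace of $V^{(0)}(PX)_{0N}\cdots(PX)_{01}$. The auxiliary
letter cannot increase in this product, so in the trace it is constant. It must
then exceed every letter of the word, which is impossible. Hence any
$f\in\mC[\tau]$ defines an operator $f(\hat\tau)$ on $\cV_m$. We denote the
algebra of these operators by $\mC[\hat\tau]$. Eigenvalues and eigenspaces of
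$\hat\tau$ are always joint ones for all $u$.

\paragraph{Bethe ansatz.} Let $Q_a$ be the monic polynomial of degree $M_a$ whose
zeros are the Bethe roots of level $a$. Here $Q_n=1$, and $Q_0$ is as in Section
\ref{s2}. For $1\leq a<n$ the Bethe equations are
\begin{equation}\label{BE}
\begin{array}{ll}
\Rc\quad & V_{a+1}Q_{a-1}+(-1)^{m_{a+1}}V_aQ_{a+1}\equiv0\pmod{Q_a},\\[1mm]
\Tc\quad & V_{a+1}Q_a(0)\,Q_{a-1}+V_aQ_{a-1}(0)\,u^{m_{a+1}}Q_{a+1}\equiv0
\pmod{Q_a},\quad Q_a(0)\neq0.
\end{array}
\end{equation}
The eigenvalue is determined by
\begin{equation}\label{EV}
\Rc\quad \tau Q_1\equiv(-1)^{M_1}V_1,\qquad\quad
\Tc\quad \tau Q_1\equiv V_1u^{M_1}\pmod{Q_0}.
\end{equation}
When the roots are simple, evaluation at the roots gives the formulas of
\cite[Section 6]{GVZ}. We regard (\ref{BE}) as a system for the coefficients of
the $Q_a$, so repeated roots are allowed.

\paragraph{Affine symmetry.} Let $\cH$ be the algebra generated by
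$X_1,\dots,X_{N-1}$ and $\rho^{\pm1}$, subject to the braid relations for the
$X_i$ and to
\[
X_i^2=-\epsilon X_i,\qquad \rho X_i=X_{i+1}\rho\quad(i\leq N-2),\qquad
\rho^2X_{N-1}=X_1\rho^2.
\]
This is the extended affine nil-Coxeter algebra in case (R) and the extended
affine $0$-Hecke algebra in case (T). It acts on $\cV_m$. It also acts on the
space $\cU$ spanned by all words of length $N$ with letters in $\mZ$, with the
same $X_i$ and with
\[
\rho\ket{w_1,\dots,w_N}=\ket{w_N+1,w_1,\dots,w_{N-1}}.
\]
So $\cU$ is a chain with infinitely many colours, twisted by the shift of colours.
Let $e_I\in\cU$ be the word with ones at the positions $I$ and zeros elsewhere.

Fix $\hbar\in\mC$, possibly zero. Let $T_i$ be the shift $q_i\mapsto q_i+\hbar$,
and put $z_i'=T_iz_i$. For an $\cH$-module $W$ let $W(z)=W\otimes\mC(z)$. The
elements of $W\subset W(z)$ are called \emph{constant}. Define
\[
(\sfs_iF)(z)=\check R_i(z_{i+1},z_i)F(\dots,z_{i+1},z_i,\dots),\qquad
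(\sfr F)(z)=\rho F(z_2,\dots,z_N,z_1').
\]
The identity $[x,t]=[x,y]+[y,t]-\epsilon[x,y][y,t]$ turns the relations for the
$X_i$ into unitarity and the Yang-Baxter equation for the $\check R_i$. So the
$\sfs_i$ generate an action of $S_N$. Moreover $\sfr\sfs_i=\sfs_{i+1}\sfr$ and
$\sfr^2\sfs_{N-1}=\sfs_1\sfr^2$. These are the defining relations of
$S_N\ltimes\mZ^N$. The translations are
$\sfT_i=\sfs_{i-1}\cdots\sfs_1\sfr\,\sfs_{N-1}\cdots\sfs_i$, and
\begin{equation}\label{T}
(\sfT_iF)(z)=K_i(z_i,z_i')\,(T_iF)(z),\qquad
\sfr^k=\sfT_1\cdots\sfT_k\,(\sfs_1\cdots\sfs_{N-1})^k\quad(k\leq N).
\end{equation}
Thus $W(z)$ is a module over the ring of difference operators
$\cD=\mC(z)[T_1^{\pm1},\dots,T_N^{\pm1}]$, with $T_i$ acting as $\sfT_i$.
Replacing $e^{p_i}$ by $T_i$ in (\ref{G}) gives elements $\hat G_k[f]$,
$\hat H_k$, $\hat H_{k,r}$, $\hat H_k^\pm$ of $\cD$. For $\hbar=0$ we have
$\sfT_i=K_i$, so $\hat G_k[f]$ acts on $\cV_m(z)$ as $G_k[f](\hat\tau)$. By the
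Yang-Baxter equation, $\hat\tau(u)$ commutes with the $\sfs_i$.

Finally, put $\sfd_i=[z_{i+1},z_i]^{-1}(\sfs_i-1)$. Then
\begin{equation}\label{const}
\sfd_iv=X_iv,\qquad \sfr v=\rho v\qquad\text{for constant }v.
\end{equation}
A vector is \emph{symmetric} if all $\sfs_i$ fix it. A constant vector is
symmetric if and only if all $X_i$ kill it. Examples are $\ket0\in\cV_m$ and
$e_\emptyset\in\cU$.

\section{Exact quantum-classical duality}\label{s4}

Let $A_m$ be the quotient of $\mC[\tau]$ by the relations
\begin{equation}\label{rel}
\begin{array}{ll}
\Rc\quad & H_{M_a+1,\,r}=\delta_{r,m_a-1}\,\La_{M_a+1}\qquad
(1\leq a\leq n,\ \ 0\leq r<m_a),\\[1mm]
\Tc\quad & H_k=\La_k\quad(1\leq k\leq N),\qquad
H_k^+=0\quad(1\leq k<N,\ k\notin\cM).
\end{array}
\end{equation}
In the next three theorems the $z_i$ are arbitrary and may coincide.

\begin{theor}\label{th1}
The map $f\mapsto f(\hat\tau)\ket0$ is an isomorphism $A_m\to\cV_m$. Moreover:

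{\rm(a)} The equations (\ref{rel}) hold for the operator $\hat\tau$ and generate
all relations between its coefficients. In case {\rm(R)} they imply that
$H_k(\hat\tau)=\La_k$ for $k\in\cM$ and $H_k(\hat\tau)=0$ for $k\notin\cM$.

{\rm(b)} A polynomial $\tau$ is an eigenvalue on $\cV_m$ if and only if it solves
(\ref{rel}). Its eigenspace is one-dimensional. The dimension of its generalized
eigenspace is its multiplicity as a solution.

{\rm(c)} For every $V$ and generic $z$ there are $d_m$ distinct eigenvalues.
\end{theor}

Part (a) contains Theorems 1 and 2 of \cite{GVZ}. Their converse is as follows.

\begin{theor}\label{th2}
Let $\la\in\mC^N$ with $\la_N\neq0$, and put $\la_0=1$.

{\rm(R)} Define $m$ by $\cM=\{k:\la_k\neq0\}$. Then $\cL_\la$ is the disjoint union
of the spectra on $\cV_m$ for the $\prod_am_a$ twists satisfying
$V_a^{m_a}=\la_{M_{a-1}}/\la_{M_a}$. The multiplicity of a point of $\cL_\la$ is
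$\prod_a(m_a-1)!$ times the dimension of its generalized eigenspace.

{\rm(T)} If some $\la_k=0$, no point of $\cL_\la$ is an eigenvalue on any $\cV_m$.
Otherwise $\cL_\la$, with multiplicities, is the spectrum for $m=(1,\dots,1)$ and
$V_{N+1-k}=\la_k/\la_{k-1}$. The spectrum of any sector with $\La_k=\la_k$ for all
$k$ consists of the points of $\cL_\la$ where $H_k^+=0$ for all $k\notin\cM$.
\end{theor}

In case (T), call a sector a \emph{coarsening} of $\cV_m$ if it is obtained by
merging some groups of consecutive colours with equal twists. We count $\cV_m$
among its own coarsenings.

\begin{theor}\label{th3}
In case {\rm(R)}, and in case {\rm(T)} with $V_a\neq V_{a+1}$ for all $a$, formula
(\ref{EV}) is a bijection from the solutions of (\ref{BE}) onto the eigenvalues on
$\cV_m$. It preserves multiplicities, so (\ref{BE}) has exactly $d_m$ solutions
counted with multiplicity. In case {\rm(T)} with arbitrary twists, the eigenvalues
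correspond bijectively to pairs consisting of a coarsening of $\cV_m$ and a
solution of its Bethe equations.
\end{theor}

\begin{example}
In case {\rm(R)} take $\la=(0,\dots,0,1)$. Then $n=1$, and $\cL_\la$ consists of
the $N$ points $e^{p_1}=\dots=e^{p_N}=V_1$ with $V_1^N=1$. Each has multiplicity
$(N-1)!$.
\end{example}

\begin{example}
Take $N=2$ and $m=(1,1)$. In case {\rm(T)} with $V_1=V_2=1$, the eigenvalues of
$K_1$ are $1$ and $-z_1/z_2$. Both give points of the level $H_1=H_2=1$, but the
one-colour sector with this level has only the first. In case {\rm(R)} the minimal
polynomial of $K_1$ is $x^2-V_2(z_1-z_2)x-V_1V_2$. For $V_2(z_1-z_2)^2=-4V_1$
there is a Jordan block, so a basis of eigenvectors need not exist.
\end{example}

\head{Auxiliary Lemmas}

A \emph{move} replaces two adjacent letters $ab$ with $a>b$ by $ba$. It is
performed by $X_i+\epsilon$. The first lemma is the well-known irreducibility of
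the TASEP on a ring.

\begin{lemma}\label{conn}
Any word of $\cV_m$ can be turned into any other by moves and rotations.
\end{lemma}
\Proof Use induction on $n$ and view the words cyclically. A letter $n$ can pass
any smaller letter. So the letters $n$ can be distributed at will among the gaps
between the other letters. In particular they can be taken out of the way of any
move of the other letters, and be put in the required gaps at the end.\QED

\begin{lemma}\label{sat}
Let $W_0$ be a subspace of an $\cH$-module $W$, and let $E\subset W(z)$ be a set
of symmetric vectors.

{\rm(a)} If $E$ spans $W_0(z)$ over $\mC(z)$, then $\cD E=(\cH W_0)(z)$.

{\rm(b)} Let $E$ span $W_0\otimes\cO$ over $\cO$. If $W=\cV_m$, then
$\mC[\hat\tau]W_0\supset\cH W_0$ at every point $z$. For any finite-dimensional
$W$ we have $\mC[K_1,\dots,K_N]W_0\supset\cH W_0$ at every point with distinct
$z_i$.
\end{lemma}
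\Proof (a) The $\sfs_i$ permute the $\sfT_j$ and fix $E$. So they preserve
$\cD E$, and hence so do $\sfd_i$ and $\sfr^{\pm1}$. By (\ref{const}), $\cD E$
contains $\cH W_0$. The opposite inclusion follows from (\ref{T}).

(b) Take $\hbar=0$. The module $\cO[\hat\tau]E$ is spanned over $\cO$ by symmetric
vectors $F$. For $g\in\cO$ we have
\[
\sfd_i(gF)=\frac{s_ig-g}{[z_{i+1},z_i]}\,F,
\]
where $s_i$ exchanges $z_i$ and $z_{i+1}$, and the fraction lies in $\cO$. So this
module is preserved by $\sfs_i$ and $\sfd_i$. It is also preserved by
$\sfr=\hat\tau(z_1)\sfs_1\cdots\sfs_{N-1}$. By (\ref{const}) its constant vectors
form a subspace stable under $X_i$ and $\rho$, hence under $\rho^{-1}$. This
subspace contains $W_0$. Now specialize $z$. The last claim is proved in the same
way for the module $\cO[K_1,\dots,K_N]E$, after inverting all $[z_i,z_j]$.\QED

\begin{lemma}\label{univ}
The map $D\mapsto De_\emptyset$ is an isomorphism $\cD\to\cU(z)$. For every
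constant symmetric vector $v$ of an $\cH$-module $W$ there is a unique
$\cH$-linear map $\phi_v:\cU\to W$ with $\phi_v(e_\emptyset)=v$.
\end{lemma}
\Proof Let $\cD_d$ be the $\mC(z)$-span of the monomials of degree $d$ in
$T_1,\dots,T_N$ with nonnegative exponents. Let $\cU_d$ be the span of the words
with nonnegative letters of sum $d$. The space $\cD_de_\emptyset\subset\cU_d(z)$
is preserved by the $\sfd_i$, and $\sfr$ maps it into $\cD_{d+1}e_\emptyset$. Each
word of $\cU_{d+1}$ is obtained from a word of $\cU_d$ by applying $\rho$ and then
moving the first letter to the right across zeros. By (\ref{const}) and induction,
$\cD_de_\emptyset=\cU_d(z)$. The spaces $\cD_d$ and $\cU_d(z)$ have equal
dimensions, so the map between them is bijective. The first claim follows, because
the invertible operator $\sfT_1\cdots\sfT_N=\sfr^N$ adds $1$ to all letters. We
have also shown that $\cU=\cH e_\emptyset$.

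The $\cD$-linear map $De_\emptyset\mapsto Dv$ commutes with the $\sfs_i$, hence
with $\sfd_i$ and $\sfr^{\pm1}$. By (\ref{const}) it sends $he_\emptyset$ to $hv$
for every $h\in\cH$. Its restriction to $\cU$ is $\phi_v$.\QED

For $1\leq k\leq N$ put $\kappa=N-k+1$, and for $0\leq j<\kappa$ put
$I_{k,j}=\{\kappa-j\}\cup\{\kappa+1,\dots,N\}$.

\begin{lemma}\label{key}
For every $\hbar$ we have $\hat H_ke_\emptyset=e_{I_{k,0}}$ and
\[
\begin{array}{lll}
\Rc\quad & \displaystyle\hat H_{k,r}\,e_\emptyset=\sum_{j=0}^r
h_{r-j}(z_{\kappa-j},\dots,z_N)\,e_{I_{k,j}} & \quad(r\leq N-k),\\[4mm]
\Tc\quad & \hat H_k^+e_\emptyset=z_\kappa\cdots z_N\,(e_{I_{k,0}}-e_{I_{k,1}})
& \quad(k<N).
\end{array}
\]
\end{lemma}
\Proof Let $\sigma_I\in S_N$ be the shortest permutation taking $\{1,\dots,k\}$ to
$I$. By (\ref{T}),
\[
\prod_{i\in I}\sfT_i\;e_\emptyset=\sigma_I\,\sfr^ke_\emptyset
=\sigma_I\,e_{\{1,\dots,k\}}.
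\]
The right side is an ordered product of matrices $\check R(z_i,z_j)$ applied to
$e_{\{1,\dots,k\}}$, with one factor for each pair $j<i$, $i\in I$, $j\notin I$.
Hence $F=\hat G_k[f]e_\emptyset$ has the form $\sum_{|I|=k}F_Ie_I$. It takes
$k(N-k)$ moves to reach $e_{I_{k,0}}$. So only the term $I=I_{k,0}$ contributes to
this word, and its factors $[z_i,z_j]$ cancel the denominator in (\ref{G}).
Therefore $F_{I_{k,0}}=f(z_\kappa,\dots,z_N)$.

The vector $F$ is symmetric. This gives
\[
F_{s_iI}=\frac{s_iF_I-F_I}{[z_i,z_{i+1}]}\qquad\text{if }i\notin I,\ i+1\in I,
\]
and these steps determine all $F_I$ from $F_{I_{k,0}}$. For $f=1$ all the other
coefficients vanish. For the two other choices of $f$, the steps
$I_{k,j}\to I_{k,j+1}$ give the stated coefficients and then zero. The only step
that leaves the family $I_{k,j}$ has $i=\kappa$. It gives zero, because the stated
coefficients are symmetric in $z_\kappa,z_{\kappa+1}$.\QED

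Let us apply $\phi=\phi_{\ket0}:\cU\to\cV_m$ to these formulas. The vector
$\phi(e_I)$ is obtained from $\rho^k\ket0$ by operators $X_i+\epsilon$. Such an
operator performs a move on $ab$ with $a>b$ and multiplies $aa$ by $\epsilon$.
Hence $\phi(e_I)=\epsilon^\nu\La_k\ket{w}$, with $0^0=1$. Here $w$ has the last $k$
letters of $\ket0$ at the positions $I$ and the remaining letters elsewhere, both
in increasing order. The exponent $\nu$ counts the pairs $j<i$, $i\in I$,
$j\notin I$ with $w_i=w_j$. For $I=I_{k,0}$ we have $\nu=0$ exactly when
$k\in\cM$. For $I=I_{M_a+1,j}$ with $j<m_a$ we have $\ket w=\ket0$ and
$\nu=m_a-1-j$. We conclude that
\begin{equation}\label{vac}
\begin{array}{ll}
\Rc\ & \hat H_k\ket0=\mathbf 1_{k\in\cM}\,\La_k\ket0,\qquad
\hat H_{M_a+1,r}\ket0=\delta_{r,m_a-1}\La_{M_a+1}\ket0\quad(r<m_a),\\[1mm]
\Tc\ & \hat H_k\ket0=\La_k\ket0,\qquad
\hat H_k^+\ket0=\La_k\,z_\kappa\cdots z_N\,(1-P_{\kappa-1,\kappa})\ket0\quad(k<N).
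\end{array}
\end{equation}
The last vector vanishes for $k\notin\cM$.

\begin{prop}\label{bethe}
Over any commutative $\mC$-algebra, formula (\ref{EV}) is a bijection from the
solutions of (\ref{BE}) onto the solutions of (\ref{rel}). Here, in case {\rm(T)},
all $Q_a(0)$ and all $H^+_{M_a}$, $1\leq a<n$, are required to be invertible. The
inverse map is $Q_a=\Pi_{M_a}$.
\end{prop}
\Proof For monic polynomials $Q_a$ of degrees $M_a$, $1\leq a\leq n$, consider the
conditions
\[
(*)_a\qquad
\Rc\ \ \ell(u^jQ_a)=(-1)^{M_a}V_a\,\delta_{j,M_{a-1}-1},\qquad
\Tc\ \ \ell(u^{j-M_a}Q_a)=V_a\,\delta_{j,0},
\]
where $0\leq j<M_{a-1}$.

\medskip\noindent\underline{1. The relations.} We show that (\ref{rel}) holds if
and only if there exist $Q_a$ satisfying all $(*)_a$, and that in this case
$H_{M_a}=\La_{M_a}$ and $Q_a=\Pi_{M_a}$.

In case (R) use descending induction on $a$, starting from $H_0=1$. If
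$H_{M_a}=\La_{M_a}$, then $(*)_a$ forces $Q_a=\Pi_{M_a}$. By (\ref{op}) it is then
equivalent to the relations (\ref{rel}) with the index $a$. By (\ref{gap}) it
implies $H_{M_{a-1}}=\La_{M_{a-1}}$.

In case (T) assume (\ref{rel}). For $k\notin\cM$, (\ref{op}) gives $\Pi_k(0)=0$,
so $\Pi_k=u\Pi_{k-1}$ by uniqueness of $\Pi_{k-1}$. Thus
$\Pi_k=u^{k-M_a}\Pi_{M_a}$ for $M_a\leq k<M_{a-1}$. The orthogonality conditions
for $k=M_{a-1}-1$ and (\ref{op}) give $(*)_a$. Conversely, $(*)_a$ says that for
these $k$ the polynomial $u^{k-M_a}Q_a$ satisfies the conditions defining $\Pi_k$,
with $\ell(u^{-k}\Pi_k)=V_a$. Then (\ref{op}) gives (\ref{rel}) by induction on
$k$. Note that $Q_a(0)=\pm H^+_{M_a}/\La_{M_a}$, so the two invertibility
requirements agree.

\medskip\noindent\underline{2. The eigenvalue.} The condition $(*)_1$ is
equivalent to (\ref{EV}), by the description of $\ell$ through remainders modulo
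$Q_0$. Given (\ref{BE}), the ideal $(Q_{a-1},Q_a)$ contains $Q_{a+1}$. Since
$Q_n=1$, the polynomial $Q_1$ is invertible modulo $Q_0$, and (\ref{EV}) defines a
unique $\tau$.

\medskip\noindent\underline{3. The Bethe equations.} Let $a<n$ and $k=M_a$, and
assume $(*)_1,\dots,(*)_a$. Let $\theta(g)$ be the vector with components
$\ell(u^jg)$, where $0\leq j<k$ in case (R) and $-k<j\leq0$ in case (T). Let
$\mathbf e$ be the last unit vector. Denote by $B$ the remainder modulo $Q_a$ of
the left side of (\ref{BE}). We claim that
\begin{equation}\label{claim}
(*)_{a+1}\iff\theta(B)=0.
\end{equation}
In both cases $\theta(Q_{a-1})=0$, and $\theta(u^iQ_a)=0$ for $0\leq i<m_a$. So
the remainder $g$ of $Q_{a-1}$ modulo $Q_a$ satisfies
$\theta(g)=-\theta(u^{m_a}Q_a)$.

In case (R) this gives $\theta(g)=-(-1)^kV_a\mathbf e$. The condition $(*)_{a+1}$
says that $\theta(Q_{a+1})=(-1)^{M_{a+1}}V_{a+1}\mathbf e$. This proves
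(\ref{claim}).

In case (T) we have $\ell(u^{-k}Q_aQ_{a-1})=0$. This follows from $(*)_{a-1}$ if
$a>1$, and from the definition of $\ell$ if $a=1$. Expanding $Q_{a-1}$ and using
$(*)_a$ we get $\ell(u^{m_a}Q_a)=-V_aQ_{a-1}(0)$. Hence
$\theta(g)=V_aQ_{a-1}(0)\mathbf e$. With $S=u^{m_{a+1}}Q_{a+1}$ it follows that
\[
\theta(B)=V_aQ_{a-1}(0)\,\big(V_{a+1}Q_a(0)\,\mathbf e+\theta(S)\big).
\]
Since $S(0)=0$ and $\deg S=k$, the condition $(*)_a$ gives
$\ell(u^{-k}Q_aS)=0$. Expand $Q_a$ in this identity and recall that $Q_a(0)$ is
invertible. We see that $\theta(S)=-V_{a+1}Q_a(0)\mathbf e$ if and only if
$\ell(u^{j-k}S)=V_{a+1}\delta_{j,0}$ for $0\leq j<k$. The latter is $(*)_{a+1}$,
so (\ref{claim}) holds.

By (\ref{claim}) and induction, (\ref{BE}) and (\ref{EV}) imply all $(*)_a$.
Conversely, if all $(*)_a$ hold, then $H_k$ is invertible. So $\theta$ is
injective on polynomials of degree less than $k$, and $B=0$.\QED

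\head{Proof of Theorem \ref{th1}}

By Lemma \ref{conn}, $\cH\ket0=\cV_m$. Lemma \ref{sat}(b) with $E=\{\ket0\}$ shows
that $\ket0$ is a cyclic vector of $\mC[\hat\tau]$ at every $z$. By (\ref{vac})
with $\hbar=0$, the relations (\ref{rel}) annihilate $\ket0$, first for distinct
$z_i$ and then for all $z$ by continuity. So $A_m\to\cV_m$ is well defined and
surjective. To prove that it is bijective we show that $\dim A_m\leq d_m$.

\medskip\noindent\underline{1. Rational case.} By Proposition \ref{bethe}, $A_m$
is the coordinate ring of the system (\ref{BE}). Write this system as
\begin{equation}\label{cf}
Q_{n-1}=b_n,\qquad
Q_{a-1}=b_aQ_a-(-1)^{m_{a+1}}\frac{V_a}{V_{a+1}}\,Q_{a+1},
\end{equation}
with monic polynomials $b_a$ of degrees $m_a$. This expresses $Q_0$ through the
$N$ non-leading coefficients of $b_1,\dots,b_n$. Give the coefficient of
$u^{m_a-j}$ in $b_a$ the weight $j$. Up to terms of lower weight, the coefficient
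of $u^{N-j}$ in $Q_0$ equals that in $b_1\cdots b_n$. The latter coefficients have
weights $1,\dots,N$ and vanish together only at the origin. By the weighted
B\'ezout theorem, the ring
\[
C=\mC[V_1^{\pm1},\dots,V_n^{\pm1}][\text{coefficients of }b_1,\dots,b_n]
\]
is free of rank $N!/\prod_am_a!=d_m$ over the subring generated by the
$V_a^{\pm1}$ and the coefficients of $Q_0$. Its fibres are the algebras $A_m$.

\medskip\noindent\underline{2. Trigonometric case.} For $m=(1,\dots,1)$ apply
Lemma \ref{bez}. For general $m$, let $\cV^\circ$ be the sector with $N$ different
colours and with the twist in which $V_a$ is repeated $m_a$ times. It has the same
$\La_k$. By the case just proved,
\[
A_m\cong\cV^\circ/Y,\qquad
Y=\sum_{k\notin\cM}\mC[\hat\tau]\,H_k^+(\hat\tau)\ket0\subset\cV^\circ.
\]
Fix $k\notin\cM$. Let $w'$ denote the word $w$ with the letters $\kappa-1$ and
$\kappa$ exchanged. By (\ref{vac}), the symmetric vector $H_k^+(\hat\tau)\ket0$
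equals $\ket0-\ket{0'}$ times a unit of $\cO$. By Lemma \ref{sat}(b), $Y$ contains
$\cH(\ket0-\ket{0'})$.

The letters $\kappa-1$ and $\kappa$ have equal twists. So $\rho$ takes
$\ket w-\ket{w'}$ to a nonzero multiple of the rotated difference. A move that
does not exchange these two letters with each other is allowed in $w$ exactly when
it is allowed in $w'$. Apply Lemma \ref{conn} to the sector in which the two
letters are identified. It shows that $Y$ contains $\ket w-\ket{w'}$ for every
$w$. This holds for all $k\notin\cM$. So the class of a word modulo $Y$ depends
only on its orbit under $S_{m_1}\times\dots\times S_{m_n}$ acting on the letters,
and $\dim A_m\leq d_m$.

\medskip\noindent\underline{3. Parts (a) and (b).} We have shown that $\cV_m$ is
the regular representation of $A_m$. Together with (\ref{vac}) this gives (a), and
all of (b) except the dimension of the eigenspaces.

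In case (R) there are $N$ relations (\ref{rel}). In case (T), for $k\notin\cM$ we
have $\La_k^2=\La_{k-1}\La_{k+1}$. By (\ref{DJ}), the relation $H_{k+1}=\La_{k+1}$
then follows from $H_k^+=0$ and the relations for $H_k$ and $H_{k-1}$. Omitting
these relations leaves $N$ again. So $A_m$ is a complete intersection, and each of
its local algebras has a one-dimensional socle. These socles are the eigenspaces.

\medskip\noindent\underline{4. Part (c).} Fix $V$ and let $Q_0$ vary. In
characteristic zero a reduced family has reduced general fibres. In case (R) the
total space is the affine space of the $b_a$, and we are done.

In case (T) it suffices to take $m=(1,\dots,1)$, since the other $A_m$ are
quotients. The pairs $(\tau,Q_0)$ with $H_N\neq0$ and $Q_0(0)\neq0$ are
parametrized biregularly by the moments $c_{1-N},\dots,c_N$ with $H_NH_N^+\neq0$.
Indeed, $Q_0=\Pi_N$, and then $c_{1-N},\dots,c_0$ determine $\tau$. By
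(\ref{det}), $H_k^\pm$ equals $(-1)^{k-1}H_{k-1}c_{\pm k}$ plus a polynomial in
the $c_j$ with $|j|<k$. So $H_1,H_1^\pm,\dots,H_{N-1}^\pm,H_N^+$ are local
coordinates wherever all $H_k\neq0$. By (\ref{DJ}) the total space is given in
these coordinates by $H_1=\La_1$ and $H_k^+H_k^-=\La_k^2-\La_{k-1}\La_{k+1}$. It
is locally a product of reduced conics and a line, so it is reduced.\QED

\head{Proof of Theorem \ref{th2}}

Case (T) is immediate from Theorem \ref{th1}, because all $\La_k\neq0$. Consider
case (R), and let $\tau\in\cL_\la$. Suppose that $k<N$ and $H_k\neq0$. Since
$H_N\neq0$, there is a least $s\geq1$ with $\ell(u^{k+s-1}\Pi_k)\neq0$, and
$k+s\leq N$. By (\ref{gap}) the next nonzero Hamiltonian is $H_{k+s}$. Hence the
conditions $(*)_a$ hold for the stated $m$ and for a unique $V$, and
$V_a^{m_a}=\la_{M_{a-1}}/\la_{M_a}$. Now Step 1 of the proof of Proposition
\ref{bethe} and Theorem \ref{th1} give the statement about sets.

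For the multiplicities we vary the parameters. Let $Z$ be the ring of polynomials
in the coefficients of $Q_0$ and in $\la_k^{\pm1}$, $k\in\cM\setminus\{0\}$. Put
$\la_k=0$ for $k\notin\cM$, and
\[
L=Z[\tau]/(H_1-\la_1,\dots,H_N-\la_N).
\]
By Lemma \ref{bez} and the Nullstellensatz, $L$ is a finite $Z$-module. All its
fibres have dimension $N!$, so it is locally free. The ring $C$ defined after
(\ref{cf}) is a domain. It is a free $Z$-module of rank $d_m\prod_am_a$, via
$\la_k\mapsto\La_k$. Its fibre is the product of the algebras $A_m$ over the
twists in the theorem.

Formula (\ref{EV}) gives a homomorphism of $Z$-algebras $L\to C$. It is
surjective, since $Q_a=\Pi_{M_a}$ and $V_a=H_{M_a+1,m_a-1}/\la_{M_a}$. It is
bijective on points by the first paragraph. So its kernel is the nilradical of
$L$. Over the fraction field of $Z$, the algebra $L$ therefore becomes local, and
$C$ becomes its residue field. The length of this local algebra is
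\[
\frac{N!}{d_m\prod_am_a}=\prod_a(m_a-1)!.
\]
Hence the characteristic polynomial of any $f\in\mC[\tau]$ on $L$ is this power of
its characteristic polynomial on $C$. This identity has coefficients in $Z$, so it
can be specialized to any $z$ and $\la$. It remains to choose $f$ separating the
points of $\cL_\la$.\QED

\head{Proof of Theorem \ref{th3}}

In case (R) combine Theorem \ref{th1} and Proposition \ref{bethe}. In case (T),
(\ref{DJ}) gives
\begin{equation}\label{inv}
H_{M_a}^+H_{M_a}^-=\La_{M_a}^2\,(1-V_a/V_{a+1})\quad\text{in }A_m,\qquad
1\leq a<n.
\end{equation}
If $V_a\neq V_{a+1}$ for all $a$, then all $H_{M_a}^+$ are invertible in $A_m$,
and the same argument applies.

For arbitrary twists, (\ref{rel}) shows that an eigenvalue on a coarsening is an
eigenvalue on $\cV_m$. Conversely, let $\tau$ be an eigenvalue on $\cV_m$. By
Theorem \ref{th1} and Proposition \ref{bethe}, it comes from a solution of the
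Bethe equations of a given coarsening if and only if this coarsening merges the
colours $a,a+1$ precisely when $H_{M_a}^+(\tau)=0$. The solution is then unique.
By (\ref{inv}) such colours have equal twists, so exactly one such coarsening
exists.\QED

\section{Exact quantum-quantum duality}\label{s5}

Now let $\hbar\neq0$. All solutions below are meromorphic functions of
$q_1,\dots,q_N$. The qKZ equations of \cite{GVZ} for a $\cV_m$-valued function are
\begin{equation}\label{qKZ}
T_i\ket\Psi=K_i(z_i',z_i)\ket\Psi,\qquad i=1,\dots,N.
\end{equation}
For a finite-dimensional $\cH$-module $W$ we also consider the transposed
equations for a $W^*$-valued function,
\begin{equation}\label{tKZ}
T_i\bra\psi=\bra\psi K_i(z_i,z_i'),\qquad i=1,\dots,N.
\end{equation}
The quantization of (\ref{rel}) is the scalar system
\begin{equation}\label{scal}
\begin{array}{ll}
\Rc\quad & \hat H_{M_a+1,\,r}\,\Phi=\delta_{r,m_a-1}\,\La_{M_a+1}\Phi\qquad
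(1\leq a\leq n,\ \ 0\leq r<m_a),\\[1mm]
\Tc\quad & \hat H_k\Phi=\La_k\Phi\quad(1\leq k\leq N),\qquad
\hat H_k^+\Phi=0\quad(1\leq k<N,\ k\notin\cM).
\end{array}
\end{equation}
Let $\bra\xi$ be the covector used in \cite{GVZ}. In case (R) it takes the
coefficient of the weakly decreasing word. In case (T) it takes the sum of all
coefficients.

\begin{theor}\label{th4}
{\rm(a)} For all twists, $\bra\psi\mapsto\langle\psi\ket0$ is a bijection from the
solutions of (\ref{tKZ}) for $W=\cV_m$ onto the solutions of (\ref{scal}). In case
{\rm(R)} these solutions satisfy $\hat H_k\Phi=\mathbf 1_{k\in\cM}\La_k\Phi$ for
all $k$.

{\rm(b)} For all twists, the projection $\ket\Psi\mapsto\langle\xi\ket\Psi$ maps
solutions of (\ref{qKZ}) to solutions of (\ref{scal}). It is a bijection in case
{\rm(R)}, and in case {\rm(T)} if $V_a\neq V_{a+1}$ for all $a$.

{\rm(c)} In case {\rm(T)} with arbitrary twists, two solutions of (\ref{qKZ}) have
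the same projection if and only if they coincide after all consecutive colours
with equal twists are merged.
\end{theor}

The last theorem covers every level of the Goldfish Hamiltonians, including those
trigonometric levels which Theorem \ref{th2} excludes. For $\la\in\mC^N$ with
$\la_N\neq0$ put
\[
W_\la=\cU\Big/\sum_{k=1}^N\cH\,(e_{I_{k,0}}-\la_ke_\emptyset).
\]

\begin{theor}\label{th5}
We have $\dim W_\la=N!$. For distinct $z_i$, the joint eigenvalues of the $K_i$ on
$W_\la$ are the values $e^{p_i}$ at the points of $\cL_\la$, with the same
multiplicities. Evaluation at $e_\emptyset$ is a bijection from the solutions of
(\ref{tKZ}) for $W_\la$ onto the solutions of $\hat H_k\Phi=\la_k\Phi$,
$k=1,\dots,N$.

In case {\rm(R)} the composition factors of $W_\la$ are the sectors listed in
Theorem \ref{th2}, each occurring $\prod_a(m_a-1)!$ times. In case {\rm(T)} with
all $\la_k\neq0$, $W_\la$ is the sector $m=(1,\dots,1)$ of Theorem \ref{th2}.
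\end{theor}

\head{Auxiliary Lemma}

The next statement is parallel to Ollivier's irreducibility criterion \cite{Ol}.
We give a direct proof.

\begin{lemma}\label{irr}
The $\cH$-module $\cV_m$ is irreducible in case {\rm(R)}, and in case {\rm(T)} if
$V_a\neq V_{a+1}$ for all $a$.
\end{lemma}
\Proof In case (R) the $X_i$ lower the number of inversions. So a nonzero
submodule contains a nonzero vector killed by all $X_i$. Such a vector involves no
word with a descent. It is therefore proportional to $\ket0$, which generates
$\cV_m$.

In case (T) take $\hbar=0$ and $1\leq a<n$. The matrix
$\Theta(z)=H_{M_a}^+(\hat\tau)$ is invertible by (\ref{inv}). It commutes with
$\sfr$ and with the $\sfd_i$. Let $I(w)$ be the set of positions of the letters
greater than $a$ in $w$. We claim that
\[
\Theta(z)\ket w=z^{I(w)}v_w\qquad\text{with constant }v_w.
\]
This holds for $\ket0$ by (\ref{vac}). Applying $\sfr$ shows that it survives
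rotations. For a move at the sites $i,i+1$ apply $1+\sfd_i$, and put $I=I(w)$. If
$s_iI=I$, the right side becomes $z^I(1+X_i)v_w$. Otherwise $i\in I$ and
$i+1\notin I$, and it becomes $z^{s_iI}X_iv_w$. The claim follows from Lemma
\ref{conn}.

Take numerical points $y$ and $z$, each with distinct coordinates. By (\ref{K}),
the matrix $\Theta(y)^{-1}\Theta(z)$ lies in the image of $\cH$. By the claim it
is diagonal, with entries $z^{I(w)}/y^{I(w)}$. As $a$, $y$ and $z$ vary, these
entries separate the words. So every nonzero submodule contains a word, and by
Lemma \ref{conn} it is all of $\cV_m$.\QED

\head{Proof of Theorem \ref{th4}}

Let $\mathbb F$ be the $\cD$-module of meromorphic functions, and let
$\cI\subset\cD$ be the left ideal generated by the equations (\ref{scal}). The
solutions of (\ref{scal}) are the $\cD$-linear maps $\cD/\cI\to\mathbb F$. By
(\ref{T}), the solutions of (\ref{tKZ}) are the $\cD$-linear maps
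$W(z)\to\mathbb F$.

(a) The generators of $\cI$ send $e_\emptyset$ to symmetric vectors. By Lemma
\ref{key}, these span the same $\mC(z)$-space as the constant vectors
\begin{equation}\label{gens}
\begin{array}{ll}
\Rc\quad & e_{I_{M_a+1,r}}-\delta_{r,m_a-1}\La_{M_a+1}e_\emptyset\qquad
(1\leq a\leq n,\ \ 0\leq r<m_a),\\[1mm]
\Tc\quad & e_{I_{k,0}}-\La_ke_\emptyset\quad(1\leq k\leq N),\qquad
e_{I_{k,0}}-e_{I_{k,1}}\quad(k\notin\cM).
\end{array}
\end{equation}
Let $W'$ be the quotient of $\cU$ by the $\cH$-submodule that they generate. By
Lemmas \ref{sat}(a) and \ref{univ}, $\cD/\cI\cong W'(z)$ for every $\hbar$,
including zero. The module $W'$ does not depend on $\hbar$. For $\hbar=0$ the
algebra $\cD/\cI$ is the generic fibre of the family $A_m$, in which
$H_N=\prod_ie^{p_i}$ is already invertible. So $\dim W'=d_m$ by Theorem
\ref{th1}. By (\ref{vac}) and Lemma \ref{conn}, $\phi_{\ket0}$ induces a
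surjection $W'\to\cV_m$, which must be an isomorphism. Hence
\[
\cD/\cI\cong\cV_m(z),\qquad 1\mapsto\ket0,
\]
for all $\hbar$. This gives the bijection. In case (R), the operator
$\hat H_k-\mathbf 1_{k\in\cM}\La_k$ kills $\ket0$, so it belongs to $\cI$.

(b) Make $\cV_m^*$ an $\cH$-module by letting $X_i$ and $\rho$ act as the
transposes of $X_{N-i}$ and $\rho$. The relations of $\cH$ are preserved. Number
the variables in $\cV_m^*(z)$ in the reverse order. This does not affect $\cI$,
whose generators are symmetric. By (\ref{K}) and (\ref{T}), the shift of $z_i$
then acts on a covector $\eta$ by $\eta\mapsto(T_i\eta)K_i(z_i',z_i)$. So the
solutions of (\ref{qKZ}) are the $\cD$-linear maps $\cV_m^*(z)\to\mathbb F$.

We have $\bra\xi X_i=0$ for all $i$, so Lemma \ref{univ} gives
$\phi_\xi:\cU\to\cV_m^*$. For $\hbar=0$ the generators of $\cI$ act on
$\cV_m^*(z)$ by zero, by Theorem \ref{th1}(a). Thus $\phi_\xi$ kills the vectors
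(\ref{gens}) and induces a nonzero map $\cV_m\cong W'\to\cV_m^*$. For every
$\hbar$ this gives a $\cD$-linear map $\cD/\cI\to\cV_m^*(z)$ with
$1\mapsto\bra\xi$, which proves the first claim. Under the hypotheses of Lemma
\ref{irr} the map $\cV_m\to\cV_m^*$ is injective. It is then bijective, since the
dimensions are equal.

(c) In case (T), merging consecutive colours with equal twists commutes with the
$X_i$ and with $\rho$. So it takes solutions of (\ref{qKZ}) to solutions. It also
preserves the sum of all coefficients. Apply (b) to the sector obtained after all
such mergers.\QED

\head{Proof of Theorem \ref{th5}}

Lemmas \ref{sat}(a), \ref{univ} and \ref{key} give
$\cD/\sum_k\cD(\hat H_k-\la_k)\cong W_\la(z)$ for every $\hbar$. This proves the
claim about solutions. For $\hbar=0$ it gives $\dim W_\la=N!$, by Lemma \ref{bez}.

Fix distinct $z_i$. By Lemma \ref{sat}(b), $e_\emptyset$ is a cyclic vector for
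the $K_i$ on $W_\la$. By Lemma \ref{key} it is killed by all $H_k-\la_k$.
Comparing dimensions, we see that $W_\la$ is the regular representation of
$\mC[\tau]/(H_1-\la_1,\dots,H_N-\la_N)$. This proves the claim about the spectrum.
In case (T) with all $\la_k\neq0$, $W_\la$ is the module $W'$ of the previous
proof for $m=(1,\dots,1)$.

In case (R) let $W$ be a composition factor of $W_\la$. Sufficiently long products
of the $X_i$ vanish, so $W$ contains a nonzero vector $v$ killed by all $X_i$. A
joint eigenvalue of the $K_i$ on $W$ is a point of $\cL_\la$. By Theorem
\ref{th2} it is also an eigenvalue on one of the listed sectors $\cV_m$. If the
irreducible modules $W$ and $\cV_m$ were not isomorphic, the symmetric vector
$(v,\ket0)$ would generate $W\oplus\cV_m$ over $\cH$. By Lemma \ref{sat}(b) it
would be cyclic for the $K_i$. This is impossible, because the two summands have a
common joint eigenvalue. So $W\cong\cV_m$. The spectra for different twists are
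disjoint, so the number of occurrences of each sector follows from Theorem
\ref{th2}.\QED

\section{Conclusion}

One system of equations governs both dualities. With commuting momenta,
(\ref{rel}) describes the transfer matrix on a sector up to conjugation. With
shift operators in place of the momenta, it is equivalent to the transposed qKZ
equations. Under the hypotheses of Theorem \ref{th4}(b) it is equivalent to the
qKZ equations themselves. The Bethe roots acquire a classical meaning: they are
zeros of orthogonal polynomials for the measure which puts the mass $\dot q_i$ at
the point $z_i$.

Our completeness statement concerns eigenvalues and the Bethe equations in
polynomial form. We do not claim that the roots are simple, or that the usual
nested Bethe vectors are nonzero, at special values of the parameters. By Theorem
\ref{th1} the transfer matrix is diagonalizable exactly when all solutions of
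(\ref{rel}) are simple. We have not determined whether this holds in every sector
of the homogeneous periodic TASEP.

\end{document}
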